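\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\CC}{{\mathbf{C}}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rcp}{rcp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Entropy for Cuntz--Krieger algebras]
{An elementary computation of the entropy of the canonical
endomorphism of Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Fix an alphabet $\Sigma$ with $N$ letters and a $\{0,1\}$-matrix
$A=\big(A(i,j)\big)_{i,j\in\Sigma}$ without zero rows or columns.
We write $\OO_A$ for its Cuntz--Krieger algebra (\cite{CK}), which is
universal for non-zero partial isometries $S_i$, $i\in\Sigma$, such that
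the projections $P_i=S_iS_i^*$ are mutually orthogonal and
$$
Q_i:=S_i^*S_i=\sum_{j\in\Sigma}A(i,j)P_j .
$$
Its canonical ``endomorphism'' is the ucp (unital completely positive) map
$$
\phi_A(X)=\sum_{j\in\Sigma}S_jXS_j^*,\qquad X\in\OO_A,
$$
a noncommutative extension of the one-sided Markov shift with transition
matrix $A$.

This note concerns the topological entropy $\hgt(\phi_A)$ in the sense of
D.~Voiculescu (\cite{Vo}) and N.~Brown (\cite{Br}). M.~Choda found its
value for the Cuntz algebras in \cite{Cho}. F.~Boca and P.~Goldstein
obtained in \cite{BG} the following formula, in which $r(A)$ is the
spectral radius, for irreducible non-permutation matrices. We give a short
proof of it that starts from the definitions and has no use for these
restrictions on $A$.

\medskip

{\bf Theorem.}
{\em For every matrix $A$ as above,
$$
\hgt(\phi_A)=\log r(A).
$$}

The upper bound in \cite{BG} rests on an embedding of $\OO_A$ into matrices
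over itself, under which the iterates of a monomial are shown to be sums of
boundedly many elementary tensors with partial isometries as coefficients.
This is combined with the nuclearity and simplicity of $\OO_A$, Arveson's
extension theorem and a Kolmogorov--Sinai property. The lower bound passes
through the entropy of Connes, Narnhofer and Thirring (\cite{CNT}) and a
measure of maximal entropy, as in \cite[Prop.~4.8]{Vo}. The formula has
since been generalized in several directions (\cite{PWY}, \cite{KP},
\cite{JP}, \cite{SZ1}). In \cite{SZ1} the matrix computation is shortened
but the scheme of proof is the same, and it is used again in the recent
paper \cite{JN}.

None of these ingredients is needed here. For the upper bound we write
down a ucp map that factors through a finite-dimensional algebra and has
the first $n$ iterates of a given monomial as {\em eigenvectors}, with one
eigenvalue that is close to $1$ and independent of $n$. For the lower bound
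we count words against the trace of an arbitrary approximating algebra.

Both devices have precedents. Averaging over an interval of word lengths is
a form of the F\o lner argument used for crossed products in \cite{Br}.
The closest constructions are the Fock space truncations, acting as Schur
multipliers, of A.~Skalski and J.~Zacharias (\cite{SZ2}) and of W.~Winter
and J.~Zacharias (\cite{WZ}; see also \cite{RST}), which serve there to
establish approximation properties. The counting argument adapts the
classical converse in rate-distortion theory (\cite{Sh}), and is akin to
A.~Nayak's bound for quantum random access codes (\cite{Na}). Lower bounds
for $\hgt$ that avoid measure-theoretic entropy were obtained by D.~Kerr
(\cite{Ke}) from the geometry of Banach spaces; they give positivity rather
than exact values.

\bigskip

\section{Proof of the theorem}

Let $\OO_A$ act faithfully on a Hilbert space $\HH$. The rank of a
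finite-dimensional $C^*$-algebra $\BB$ is $\Tr(1)$, where $\Tr$ is the
trace equal to $1$ on minimal projections. For a finite set
$\omega\subset\OO_A$ and $\delta>0$, let $\rcp(\omega;\delta)$ be the least
rank of such an algebra $\BB$ admitting cp maps
$\varphi:\OO_A\to\BB$ and $\psi:\BB\to\BB(\HH)$ with
$\|\psi\varphi(X)-X\|<\delta$ for all $X\in\omega$. By definition,
$$
\hgt(\phi_A)=\sup_{\omega,\delta}\ \limsup_n\,
n^{-1}\log\rcp\big(\omega^{(n)};\delta\big),
\qquad\text{where}\quad
\omega^{(n)}=\bigcup_{l=0}^{n-1}\phi_A^l(\omega).
$$
This is the convention of \cite{BG}. One may also require the maps to be
contractive or unital, or $\psi$ to take values in $\OO_A$. The proof
covers all these variants, since the maps in the upper bound meet all the
requirements and the lower bound assumes none of them.

For a word $\mu=\mu_1\dots\mu_k$ of length $|\mu|=k\geq1$, put
$S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. Call $\mu$
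admissible if $A(\mu_l,\mu_{l+1})=1$ for $1\leq l<k$. Let $L(k)$ be the set
of admissible words of length $k$, and $w(k)=\#L(k)$. As $A$ has no zero
row, $w$ is non-decreasing. As $w(k)$ is the sum of the entries of
$A^{k-1}$, the spectral radius formula gives
\begin{equation}\label{growth}
\lim_k k^{-1}\log w(k)=\log r(A).
\end{equation}

The defining relations imply $\sum_jP_j=1$, $S_i^*S_j=\delta_{ij}Q_i$ and
$Q_iS_j=A(i,j)S_j$, and hence the usual rules for words: $S_\mu=0$ unless
$\mu$ is admissible; the $P_\mu$, $\mu\in L(k)$, are non-zero projections
with sum $1$; and for $\mu\in L(k)$ and $1\leq|\alpha|\leq k$,
\begin{equation}\label{cancel}
S_\alpha^*S_\mu=
\begin{cases}
Q_{\mu_k}&\text{if $\mu=\alpha$},\\
S_{\mu'}&\text{if $\mu=\alpha\mu'$ with $|\mu'|\geq1$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
A {\em monomial} is an element $S_\alpha S_\beta^*$ with
$|\alpha|,|\beta|\geq1$. By \eqref{cancel} and the identity
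$S_\alpha S_\beta^*=\sum_jS_{\alpha j}S_{\beta j}^*$, the monomials span a
$*$-algebra. It contains $S_i=\sum_jS_{ij}S_j^*$, so it is dense in $\OO_A$.

We also need an expectation onto
$\C=\operatorname{span}\{P_j\,;\,j\in\Sigma\}\cong\CC^N$. For each $j$
choose a state $f_j$ on $\OO_A$ with $f_j(P_j)=1$. After averaging over the
gauge automorphisms $S_i\mapsto zS_i$, $|z|=1$, which exist by
universality, we may take $f_j$ to be gauge invariant. Then
$E(X)=\sum_jf_j(X)P_j$ is a ucp map fixing $\C$ pointwise. By
\eqref{cancel} and gauge invariance, for admissible $\mu,\nu$ we have
\begin{equation}\label{exp}
E(S_\mu^*S_\nu)=
\begin{cases}
S_\mu^*S_\nu&\text{if $|\mu|=|\nu|$},\\
0&\text{if $|\mu|\neq|\nu|$}.
\end{cases}
\end{equation}

\medskip

\begin{lem}\label{fejer}
For all $m,k\geq1$ there are a finite-dimensional $C^*$-algebra $\BB$ of
rank at most $Nk\,w(m+k)$ and ucp maps $\varphi:\OO_A\to\BB$,
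$\psi:\BB\to\OO_A$ such that
$$
\psi\varphi(S_\alpha S_\beta^*)=\Big(1-\frac{|d|}{k}\Big)S_\alpha S_\beta^*
$$
whenever $1\leq|\alpha|,|\beta|\leq m$ and $d=|\alpha|-|\beta|$ satisfies
$|d|\leq k$.
\end{lem}

\begin{proof}
Let $W=L(m+1)\cup\dots\cup L(m+k)$. The algebra $M_W(\C)$ of $W\times W$
matrices over $\C$ has rank $N\cdot\#W\leq Nk\,w(m+k)$. Define cp maps
$\varphi:\OO_A\to M_W(\C)$ and $\psi:M_W(\C)\to\OO_A$ by
$$
\varphi(X)=\big(E(S_\mu^*XS_\nu)\big)_{\mu,\nu\in W},\qquad
\psi(Y)=\frac1k\sum_{\mu,\nu\in W}S_\mu Y_{\mu\nu}S_\nu^* .
$$
By \eqref{cancel} and \eqref{exp}, $e=\varphi(1)$ is the diagonal
projection with entries $S_\mu^*S_\mu$, and
$\psi(e)=k^{-1}\sum_{\mu\in W}P_\mu=1$. So both maps are unital if we take
$\BB=eM_W(\C)e$.

Let $X=S_\alpha S_\beta^*$ be as in the statement and $\mu,\nu\in W$. By
\eqref{cancel}, either $S_\mu^*XS_\nu=0$, or $\mu=\alpha\mu'$,
$\nu=\beta\nu'$ and $S_\mu^*XS_\nu=S_{\mu'}^*S_{\nu'}$. By \eqref{exp}, $E$
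therefore fixes $S_\mu^*XS_\nu$ if $|\mu|-|\nu|=d$, and annihilates it
otherwise. Hence
$$
\psi\varphi(X)=\frac1k\sum_{\substack{m<p,q\leq m+k\\ p-q=d}}
\Big(\sum_{\mu\in L(p)}P_\mu\Big)X\Big(\sum_{\nu\in L(q)}P_\nu\Big).
$$
Both sums in parentheses equal $1$, and there are $k-|d|$ pairs $(p,q)$.
\end{proof}

\medskip

\begin{prop}\label{upper}
For every finite set $\omega\subset\OO_A$ and every $\delta>0$ there is
$k\geq1$ such that
$$
\rcp\big(\omega^{(n)};\delta\big)\leq Nk\,w(n+2k)
\qquad\text{for all $n\geq1$}.
$$
\end{prop}

\begin{proof}
Approximate each $X\in\omega$ to within $\delta/3$ by a finite combination
of monomials $X'=\sum c_{\alpha\beta}S_\alpha S_\beta^*$. Let $c$ bound all
the word lengths that occur and all the sums $\sum|c_{\alpha\beta}|$. Fix
an integer $k\geq c$ with $c^2/k<\delta/3$. Given $n$, take $\varphi,\psi$
from Lemma~\ref{fejer} with $m=n+k$.

If $S_\alpha S_\beta^*$ occurs in $X'$ and $0\leq l<n$, then $\psi\varphi$
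multiplies every term of
$$
\phi_A^l(S_\alpha S_\beta^*)=\sum_{\eta\in\Sigma^l}
S_{\eta\alpha}S_{\eta\beta}^*
$$
by the same number $1-|d|/k$, where $d=|\alpha|-|\beta|$. The whole sum has
norm at most $1$, so $\psi\varphi$ moves it by at most $c/k$. Thus
$\psi\varphi$ moves $\phi_A^l(X')$ by at most $c^2/k<\delta/3$. Since
$\psi\varphi$ and $\phi_A^l$ are contractions,
$\|\psi\varphi(\phi_A^l(X))-\phi_A^l(X)\|<\delta$.
\end{proof}

\medskip

\begin{prop}\label{lower}
Let $\omega=\{1\}\cup\{1-P_i\,;\,i\in\Sigma\}$ and $0<\delta\leq1/2$. Then
$$
\rcp\big(\omega^{(n)};\delta\big)\geq
\frac{w(n)}{4}\bigg(\frac{\delta^{2\delta}}{1+N\delta}\bigg)^{n}
\qquad\text{for all $n\geq1$}.
$$
\end{prop}

\begin{proof}
Let $\varphi:\OO_A\to\BB$ and $\psi:\BB\to\BB(\HH)$ be cp maps, with $\BB$
finite-dimensional and $\|\psi\varphi(X)-X\|<\delta$ for
$X\in\omega^{(n)}$. We may assume that $\varphi$ is unital: cut $\BB$ down
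by the support of $b=\varphi(1)$ and use the maps
$b^{-1/2}\varphi(\cdot)b^{-1/2}$ and $\psi(b^{1/2}\cdot b^{1/2})$, which
have the same composition. Then $\|\psi\|=\|\psi\varphi(1)\|\leq2$.

For $\mu,\nu\in\Sigma^n$ let $h(\mu,\nu)$ be the number of positions in
which they differ. Fix $\mu\in L(n)$ and a unit vector $\xi\in P_\mu\HH$.
For $1\leq l\leq n$, the projection $\phi_A^{l-1}(P_i)$ is the sum of the
$P_\nu$ with $\nu\in L(n)$ and $\nu_l=i$. Therefore
$$
\sum_{\nu\in L(n)}h(\mu,\nu)P_\nu=\sum_{l=1}^n\phi_A^{l-1}(1-P_{\mu_l}).
$$
The left side annihilates $\xi$, and the right side is a sum of $n$
elements of $\omega^{(n)}$. Since also $1\in\omega^{(n)}$, the non-negative
numbers $p_\nu=\langle\psi\varphi(P_\nu)\xi,\xi\rangle$, $\nu\in L(n)$,
satisfy
$$
\sum_\nu h(\mu,\nu)\,p_\nu\leq n\delta,\qquad
s:=\sum_\nu p_\nu\geq1-\delta\geq\frac12 .
$$
Moreover $p_\nu\leq2\|\varphi(P_\nu)\|\leq2\Tr\varphi(P_\nu)$. The function
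$x\mapsto\delta^x$ is convex and decreasing, so Jensen's inequality for the
weights $p_\nu/s$ gives
$$
\frac12\,\delta^{2n\delta}\leq s\,\delta^{n\delta/s}
\leq\sum_\nu\delta^{h(\mu,\nu)}p_\nu
\leq2\sum_\nu\delta^{h(\mu,\nu)}\Tr\varphi(P_\nu).
$$
Now sum the outer inequality over $\mu\in L(n)$. For each $\nu$ we have
$\sum_{\mu\in\Sigma^n}\delta^{h(\mu,\nu)}=(1+(N-1)\delta)^n$, while
$\sum_\nu\Tr\varphi(P_\nu)=\Tr(1)=\rank\BB$. Hence
$w(n)\,\delta^{2n\delta}\leq4(1+N\delta)^n\rank\BB$.
\end{proof}

\medskip

\begin{proof}[Proof of the theorem]
Proposition~\ref{upper} and \eqref{growth} give
$\hgt(\phi_A)\leq\log r(A)$. Proposition~\ref{lower} and \eqref{growth}
give
$$
\hgt(\phi_A)\geq\log r(A)+2\delta\log\delta-\log(1+N\delta)
$$
for $0<\delta\leq1/2$. Letting $\delta\to0$ we obtain
$\hgt(\phi_A)\geq\log r(A)$.
\end{proof}

\bigskip

\begin{thebibliography}{99}

\bibitem{BG}
F.~P. Boca and P.~Goldstein,
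\emph{Topological entropy for the canonical endomorphism of Cuntz--Krieger
algebras}, Bull. London Math. Soc. \textbf{32} (2000), 345--352;
arXiv:math/9906210.

\bibitem{Br}
N.~P. Brown, \emph{Topological entropy in exact $C^*$-algebras},
Math. Ann. \textbf{314} (1999), 347--367.

\bibitem{Cho}
M.~Choda, \emph{Entropy of Cuntz's canonical endomorphism},
Pacific J. Math. \textbf{190} (1999), 235--245.

\bibitem{CNT}
A.~Connes, H.~Narnhofer and W.~Thirring,
\emph{Dynamical entropy of $C^*$-algebras and von Neumann algebras},
Comm. Math. Phys. \textbf{112} (1987), 691--719.

\bibitem{CK}
J.~Cuntz and W.~Krieger,
\emph{A class of $C^*$-algebras and topological Markov chains},
Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{JN}
B.~Jacelon and R.~Neagu, \emph{Brown--Voiculescu entropy revisited},
arXiv:2506.18352.

\bibitem{JP}
J.~A Jeong and G.~H. Park,
\emph{Topological entropy for the canonical completely positive maps on
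graph $C^*$-algebras}, Bull. Austral. Math. Soc. \textbf{70} (2004),
101--116.

\bibitem{Ke}
D.~Kerr, \emph{A geometric approach to Voiculescu--Brown entropy},
arXiv:math/0304475.

\bibitem{KP}
D.~Kerr and C.~Pinzari,
\emph{Noncommutative pressure and the variational principle in
Cuntz--Krieger-type $C^*$-algebras}, J. Funct. Anal. \textbf{188} (2002),
156--215.

\bibitem{Na}
A.~Nayak,
\emph{Optimal lower bounds for quantum automata and random access codes},
Proc. 40th IEEE Symposium on Foundations of Computer Science (1999),
369--376.

\bibitem{PWY}
C.~Pinzari, Y.~Watatani and K.~Yonetani,
\emph{KMS states, entropy and the variational principle in full
$C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213} (2000), 331--379.

\bibitem{RST}
E.~Ruiz, A.~Sims and M.~Tomforde,
\emph{The nuclear dimension of graph $C^*$-algebras}, arXiv:1312.0507.

\bibitem{Sh}
C.~E. Shannon,
\emph{Coding theorems for a discrete source with a fidelity criterion},
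IRE Nat. Conv. Rec. (1959), Part 4, 142--163.

\bibitem{SZ1}
A.~Skalski and J.~Zacharias,
\emph{Entropy of shifts on higher-rank graph $C^*$-algebras},
arXiv:math/0605228.

\bibitem{SZ2}
A.~Skalski and J.~Zacharias,
\emph{On approximation properties of Pimsner algebras and crossed products
by Hilbert bimodules}, Rocky Mountain J. Math. \textbf{40} (2010),
609--625.

\bibitem{Vo}
D.~Voiculescu,
\emph{Dynamical approximation entropies and topological entropy in operator
algebras}, Comm. Math. Phys. \textbf{170} (1995), 249--281.

\bibitem{WZ}
W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras},
Adv. Math. \textbf{224} (2010), 461--498.

\end{thebibliography}

\end{document}
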